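\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\RHom}{\operatorname{\mathsf{RHom}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\modu}{\operatorname{\mathsf{mod}}}
\newcommand{\coh}{\operatorname{\mathsf{coh}}}
\newcommand{\rk}{\operatorname{rk}}
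\newcommand{\HH}{\mathcal H}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\XX}{\mathbb X}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Homotopy types of cluster complexes via Bongartz completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13F60, 16G20, 05E45}
\keywords{cluster complex, exchange graph, Bongartz completion, hereditary category, pentagon relation}

\begin{abstract}
We attach to each rigid object of a hereditary category a convex cone, which thickens the interval between its Bongartz co-completion and its Bongartz completion. Using these cones, we identify the homotopy type of the cluster complex with that of a region defined by the Euler form. It follows that the cluster complex of every acyclic skew-symmetrizable cluster algebra of infinite type is contractible, and that the cluster complex of rank $n$ of a tubular or wild weighted projective line is homotopy equivalent to $S^{n-3}$. Two applications are given. The first is that, for all these cluster algebras, the fundamental group of the exchange graph is generated by squares, pentagons, hexagons and octagons. In the acyclic case this proves a conjecture of Kim and Yamazaki. The second is that the simplicial complex of tilting modules over a hereditary algebra is homotopy equivalent to the nerve of its Weyl group.
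\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The combinatorics of a cluster algebra \cite{fz1} is recorded by its cluster complex and by the dual graph of this complex, the exchange graph. A closed path in the exchange graph is a relation among mutations, and each such relation produces a dilogarithm identity. The simplest relations involve only two directions. They are squares, pentagons, hexagons and octagons.

Whether these polygons generate all relations is a basic question, which goes back to Fock and Goncharov \cite{fg}. The answer is positive in finite type, where the exchange graph is the graph of a simple polytope \cite{cfz}. Fomin, Shapiro and Thurston \cite{fst} determined the homotopy types of the cluster complexes of surfaces, and their work shows that the answer is negative for closed surfaces with two punctures. Kim and Yamazaki \cite{ky} studied examples and counterexamples, and conjectured that the answer is positive for every cluster algebra with an acyclic seed.

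For tame hereditary algebras, Hermes and Igusa \cite{hi} connected all maximal green sequences by polygon moves. Qiu and Tang \cite{qt} proved that the cluster complex of a Euclidean quiver is contractible, and deduced the conjecture for these quivers. For wild hereditary algebras and for weighted projective lines, the complex of rigid objects in the cluster category is known to be connected through mutations \cite{bmrrt,hub2,bkl,fug}. To our knowledge, neither its homotopy type nor the conjecture was known for general wild types.

Cao, Gyoda and Yurikusa \cite{cgy} described the seeds which contain a given partial cluster by means of Bongartz completion. These seeds form the exchange quiver of a smaller cluster algebra. Its source and its sink, if there is one, are the Bongartz completion and co-completion, and both are recognized by the signs of $c$-vectors. We also control a face by sign conditions at its two ends. We impose such conditions on arbitrary real weights, and not only on seeds. This turns each face into a convex cone, which we call its Bongartz cone. For finite dimensional algebras these cones are the neighborhoods introduced by Asai \cite{asai,asai2}.

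In this paper, we show that the Bongartz cones cover the positive classes on which the Euler form is positive (see Proposition \ref{procover}). Their intersections with this region are empty or contractible, so the region is homotopy equivalent to the complex of rigid objects (see Theorem \ref{thmregion}). We deduce that the cluster complex of an acyclic cluster algebra of infinite type is contractible, and we compute the homotopy type for all weighted projective lines (see Theorem \ref{thmmain}). The latter case includes the elliptic types $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$.

We finish with two applications. The first is a proof of the conjecture of Kim and Yamazaki, together with its analogue for weighted projective lines (see Theorem \ref{thmpolygon}). Consequently, in the skew-symmetric case, all the resulting quantum dilogarithm identities follow from the pentagon identity (see Corollary \ref{cordilog}). The second is the determination of the homotopy type of the complex of tilting modules over a hereditary algebra (see Theorem \ref{thmtilting}).

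\section{Hereditary categories}

Throughout, $\HH$ is a category of one of the following two kinds.
\begin{itemize}
\item[(M)] $\HH=\modu A$, where $A$ is a finite dimensional hereditary algebra, not necessarily connected, over a field $K$ which is algebraically closed or finite.
\item[(S)] $\HH=\coh\XX$, where $\XX$ is a weighted projective line \cite{gl1} over an algebraically closed field $K$.
\end{itemize}

\subsection{The Euler form}
Let $V=K_0(\HH)\otimes\RR$ and $n=\dim V$. We call $n$ the \emph{rank} of $\HH$. The Euler form
\[\langle X,Y\rangle=\dim_K\Hom(X,Y)-\dim_K\Ext^1(X,Y)\]
extends to a non-degenerate bilinear form on $V$. Put $q(\theta)=\langle\theta,\theta\rangle$ and $(\theta,\eta)=\langle\theta,\eta\rangle+\langle\eta,\theta\rangle$. Let $\tau$ be the Auslander--Reiten translation, with $\tau P=0$ for projective $P$. We have
\[\Ext^1(X,Y)\cong D\Hom(Y,\tau X),\]
and $\langle X,\theta\rangle=-\langle\theta,\tau X\rangle$ if $X$ is indecomposable and not projective. Since $\HH$ is hereditary, $\Ext^1(X,-)$ preserves epimorphisms and $\Ext^1(-,X)$ takes monomorphisms to epimorphisms.

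An object $X$ is \emph{rigid} if $\Ext^1(X,X)=0$, and \emph{exceptional} if it is also indecomposable. We need the following known facts.

\begin{proposition}\label{profacts}
The following statements hold.
\begin{itemize}
\item[(i)] \textup{(\cite[Lemma 4.1]{hr})} If $X,Y$ are indecomposable and $\Ext^1(Y,X)=0$, then every non-zero morphism $X\to Y$ is a monomorphism or an epimorphism.
\item[(ii)] \textup{(See \cite{hub2,mel})} An exceptional object is determined by its class in $V$. A rigid object has at most $n$ non-isomorphic indecomposable summands.
\item[(iii)] \textup{(Kac's theorem, \cite{kac,dx,hub1,cb})} The class of an indecomposable object is a root. In particular, $q$ is bounded above on the classes of indecomposable objects.
\end{itemize}
\end{proposition}

In case (M), let $e_1,\dots,e_n$ be the classes of the simple modules. Then
\begin{equation}\label{eqtitsM}
q\Big(\sum_i d_ie_i\Big)=\sum_if_id_i^2-\sum_{i\neq j}m_{ij}d_id_j,\qquad f_i>0,\quad m_{ij}\geq0,
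\end{equation}
and $A$ is representation-finite if and only if $q$ is positive definite \cite{dr}. We put
\[\Omega=\sum_i\RR_{\geq0}e_i=\{\theta\in V\mid\langle\theta,I\rangle\geq0\text{ for all injective }I\}.\]

In case (S), let $p_1,\dots,p_t$ be the weights. Then $n=2+\sum_i(p_i-1)$. Put $\chi=2-\sum_i(1-1/p_i)$. The curve $\XX$ is \emph{domestic}, \emph{tubular} or \emph{wild} according as $\chi>0$, $\chi=0$ or $\chi<0$. The following facts can be found in \cite{gl1,cb}. The simple sheaves at ordinary points have a common class $\delta$, and $\langle\theta,\delta\rangle=\rk\theta$. The other simple sheaves are $S_{i,j}$ with $0\leq j<p_i$, and $\sum_j[S_{i,j}]=\delta$ for each $i$. Every $\theta\in V$ is uniquely of the form
\[\theta=r[\mathcal O]+c\delta+\sum_i\sum_{j=1}^{p_i-1}x_{i,j}[S_{i,j}],\]
and $q(\theta)$ is the Tits form of the star with central coordinate $r=\rk\theta$ and arm coordinates $x_{i,j}$. Setting $x_{i,0}=r$ and $x_{i,p_i}=0$, we can write it as
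\begin{equation}\label{eqtitsS}
q(\theta)=\frac{\chi}{2}r^2+\frac12\sum_{i=1}^t\sum_{j=0}^{p_i-1}\Big(x_{i,j}-x_{i,j+1}-\frac r{p_i}\Big)^2.
\end{equation}
In this case we put $\Omega=\{\theta\in V\mid\rk\theta>0\}$.

\subsection{Complexes of rigid objects}

\begin{definition}[The complexes $\Delta$ and $\Delta^+$]
The vertices of $\Delta(\HH)$ are the isomorphism classes of the following objects of $D^b(\HH)$: the exceptional objects of $\HH$, and the shifts $P[1]$ of the indecomposable projective objects of $\HH$. Two vertices $v,w$ are \emph{compatible} if $\Hom(v,w[1])=0=\Hom(w,v[1])$. The faces of $\Delta(\HH)$ are the sets of pairwise compatible vertices. We denote by $\Delta^+(\HH)$ the full subcomplex on the vertices which lie in $\HH$.
\end{definition}

In case (M), the faces of $\Delta(\HH)$ are the basic $\tau$-rigid pairs of \cite{air}, and $\Delta^+(\HH)$ is the complex of tilting modules studied in \cite{rs,unger}. In case (S), there are no non-zero projective objects, so $\Delta(\HH)=\Delta^+(\HH)$. For a product of categories, the same definition gives the join of the complexes.

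For an exceptional object $E$, put $E^\bot=\{Y\in\HH\mid\Hom(E,Y)=0=\Ext^1(E,Y)\}$. In case (S) this category has rank $n-1$. It is equivalent to $\modu A'$ if $\rk E>0$, and to $\coh\XX'\times\modu A'$ if $\rk E=0$, where $A'$ is a possibly zero hereditary algebra and $\XX'$ is a weighted projective line \cite{gl2,hubner}.

\begin{proposition}[Reduction]\label{prolink}
The following statements hold.
\begin{itemize}
\item[(i)] In case \textup{(M)}, the link of a face $\sigma$ of $\Delta(\HH)$ is isomorphic to $\Delta(\modu A')$ for a hereditary $K$-algebra $A'$ with $n-|\sigma|$ simple modules.
\item[(ii)] In case \textup{(S)}, the link of a vertex $E$ of $\Delta(\HH)$ is isomorphic to $\Delta(E^\bot)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) This is Jasso's reduction \cite{jasso}; see \cite{ahikm} for the statement about fans over an arbitrary field. The algebra $A'$ is hereditary because $\modu A'$ is an exact abelian extension-closed subcategory of $\HH$.

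(ii) We adapt the familiar argument for module categories, cf.\ \cite{bmr}. Let $\mathcal D'$ consist of the objects $Y\in D^b(\HH)$ with $\Hom(E,Y[i])=0$ for all $i$. Its indecomposable objects are shifts of objects of $E^\bot$. The inclusion of $\mathcal D'$ has a left adjoint $L$, where $LX$ is the cone of $\RHom(E,X)\otimes E\to X$. For a sheaf $X$ with $\Ext^1(E,X)=0$, this gives a triangle
\begin{equation}\label{eqtriangle}
E^a\longrightarrow X\longrightarrow LX\longrightarrow E^a[1].
\end{equation}
Let $X,X'$ be sheaves having no extensions with $E$ in either direction. Apply $\Hom(X,-)$ to the triangle of $X'$. Since $\Hom(X,E[i])=0$ for $i\geq1$, we get
\begin{equation}\label{eqL}
\Hom(X,X')\twoheadrightarrow\Hom(LX,LX'),\qquad\Ext^1(X,X')\cong\Hom(LX,LX'[1]).
\end{equation}

Let $X$ be a vertex of the link. Then $LX\neq0$, and \eqref{eqL} shows that $LX$ is indecomposable and rigid. So $LX$ is either the cokernel of $E^a\to X$, or $Q[1]$ for its kernel $Q$. In the second case $Q$ is projective in $E^\bot$, because $\Ext^1(Q,Y)$ is a quotient of $\Ext^1(E^a,Y)$. Hence $L$ sends the vertices of the link to vertices of $\Delta(E^\bot)$, and it preserves and reflects compatibility. The last map in \eqref{eqtriangle} is a minimal left $\add E[1]$-approximation. Thus $X$ is determined by $LX$.

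It remains to prove surjectivity. Let $Y$ be a vertex of $\Delta(E^\bot)$. Complete a left $\add E[1]$-approximation of $Y$ to a triangle $E^a\to X\to Y\to E^a[1]$. Then $LX\cong Y$ and $\Hom(X,E[1])=0=\Hom(E,X[1])$. If $X$ is a sheaf, then it is rigid by \eqref{eqL}, and its unique indecomposable summand different from $E$ is a vertex of the link sent to $Y$.

If $Y\in E^\bot$, then $X$ is a sheaf, namely Bongartz's universal extension. Suppose that $Y=Q[1]$, and let $Q'$ be the kernel of $Q\to E^a$. Then $X$ is the direct sum of a sheaf and $Q'[1]$, so $\Hom(Q',E)=0$. Since $Q'\subseteq Q$, the functor $\Ext^1(Q',-)$ vanishes on $E^\bot$. The middle term of the almost split sequence ending in $E$ lies in $E^\bot$ and maps onto $E$, so $\Ext^1(Q',E)=0$ as well. For any sheaf $G$, the cohomology of $LG$ lies in $E^\bot$ and is concentrated in degrees $-1$ and $0$. Therefore
\[\Ext^1(Q',G)\cong\Hom(Q',LG[1])=0.\]
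Taking $G=\tau Q'$ gives $Q'=0$.
\end{proof}

\section{Cluster algebras}

Let $\Acal$ be a skew-symmetrizable cluster algebra of rank $n$. We refer to \cite{fz1,fz4} for seeds, mutations and $c$-vectors. The \emph{cluster complex} $\Delta(\Acal)$ has the cluster variables as vertices and the clusters as facets. The \emph{exchange graph} $\Gamma(\Acal)$ has the seeds up to equivalence as vertices and the mutations as edges. It is the dual graph of $\Delta(\Acal)$, and it does not depend on the coefficients; see \cite{cl}. We say that $\Acal$ is \emph{acyclic} if some seed has an acyclic exchange matrix.

\begin{definition}[Polygon]
A \emph{polygon} of $\Gamma(\Acal)$ is a cycle obtained by mutating a seed alternately in two directions $i,j$ with $|b_{ij}b_{ji}|\leq3$. Its length is $4$, $5$, $6$ or $8$ when $|b_{ij}b_{ji}|$ is $0$, $1$, $2$ or $3$, respectively. We denote by $\Gamma^{(2)}(\Acal)$ the complex obtained from $\Gamma(\Acal)$ by attaching a disc along every polygon.
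\end{definition}

The conjecture of Kim and Yamazaki \cite{ky} asserts that $\Gamma^{(2)}(\Acal)$ is simply connected when $\Acal$ is acyclic.

\begin{theorem}[\cite{cgy}, Theorem 4.15]\label{thmcgy}
Fix an initial seed, and let $\sigma$ be a face of $\Delta(\Acal)$. There is a unique cluster containing $\sigma$ whose $c$-vectors not indexed by $\sigma$ are all non-negative. It is called the Bongartz completion of $\sigma$.
\end{theorem}

A weighted projective line $\XX$ determines a skew-symmetric cluster algebra $\Acal_\XX$, whose exchange quivers are the quivers of the cluster-tilting objects in the cluster category of $\coh\XX$ \cite{bkl}. We say that $\Acal_\XX$ is of \emph{canonical type}. The weight types $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ give the types $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$ \cite{bg}.

\begin{theorem}\label{thmcat}
The following statements hold.
\begin{itemize}
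\item[(i)] \textup{(\cite{bmrrt,ck} in the skew-symmetric case, \cite{hub2,rupel} in general)} If $\Acal$ is acyclic of rank $n$, then $\Delta(\Acal)\cong\Delta(\modu A)$ for a hereditary algebra $A$ as in \textup{(M)} with $n$ simple modules. Moreover, $\Acal$ is of finite type if and only if $A$ is representation-finite.
\item[(ii)] \textup{(\cite{bkl,bg,fug})} We have $\Delta(\Acal_\XX)\cong\Delta(\coh\XX)$.
\end{itemize}
\end{theorem}

\section{Homotopy types via Bongartz cones}

\subsection{Bongartz cones}
For $\theta\in V$, consider the numerical torsion and torsionfree classes, cf.\ \cite{bkt}:
\begin{align*}
\Tcal_\theta&=\{X\in\HH\mid\langle\theta,Y\rangle>0\text{ for every non-zero quotient }Y\text{ of }X\},\\
\Fcal_\theta&=\{X\in\HH\mid\langle\theta,Y\rangle<0\text{ for every non-zero subobject }Y\text{ of }X\}.
\end{align*}
Both are closed under extensions. The first is closed under quotients and the second under subobjects. Looking at the image of a morphism, we see that $\Hom(\Tcal_\theta,\Fcal_\theta)=0$.

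\begin{definition}[Bongartz cone]
Let $E$ be an exceptional object, and let $P$ be an indecomposable projective object with corresponding injective object $\nu P$. Put
\[N_E=\{\theta\in V\mid E\in\Tcal_\theta,\ \tau E\in\Fcal_\theta\},\qquad N_{P[1]}=\{\theta\in V\mid\nu P\in\Fcal_\theta\}.\]
For a non-empty finite set $\sigma$ of vertices, put $N_\sigma=\bigcap_{v\in\sigma}N_v$ and $u_\sigma=\sum_{v\in\sigma}[v]$. If $\sigma$ is a face, we call $N_\sigma$ its \emph{Bongartz cone}. We write $\overline N_v$ for the closed cone obtained by making the inequalities defining $N_v$ weak.
\end{definition}

These sets are convex, and $\overline N_v+N_v\subseteq N_v$.

\begin{remark}
In case (M), let $\sigma$ be the $\tau$-rigid pair $(U,P)$. The torsion classes of its Bongartz co-completion and Bongartz completion are $\Fac U$ and ${}^\bot(\tau U\oplus\nu P)$, where ${}^\bot$ refers to $\Hom$. A weight $\theta$ belongs to $N_\sigma$ if and only if
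\[\Fac U\subseteq\Tcal_\theta\subseteq{}^\bot\Fcal_\theta\subseteq{}^\bot(\tau U\oplus\nu P).\]
This explains the name. In case (M), the cones and the next two lemmas are due to Asai \cite{asai,asai2}. We include proofs which also cover sheaves.
\end{remark}

\begin{lemma}\label{lemcones}
The following statements hold.
\begin{itemize}
\item[(i)] If $E$ is exceptional and $\Ext^1(E,X)=0=\Ext^1(X,E)$, then $[X]\in\overline N_E$.
\item[(ii)] If $\sigma$ is a face of $\Delta(\HH)$, then $u_\sigma\in N_\sigma$. If $\sigma$ is not a face, then $N_\sigma=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a quotient $Y$ of $E$ we have $\Ext^1(X,Y)=0$, so $\langle X,Y\rangle\geq0$. For $Y\subseteq\tau E$ we have $\Hom(X,Y)\subseteq\Hom(X,\tau E)=0$, so $\langle X,Y\rangle\leq0$.

(ii) Take $X=E$ and $Y\neq0$ in the proof of (i). The first inequality is strict because $\Hom(E,Y)\neq0$. The second is strict because $\Ext^1(E,Y)\cong D\Hom(Y,\tau E)\neq0$. Thus $[E]\in N_E$. Similarly $-[P]\in N_{P[1]}$, since $\Hom(P,Y)\neq0$ for $0\neq Y\subseteq\nu P$. If $E$ and $P[1]$ are compatible, then $\Hom(P,E)=0=\Hom(E,\nu P)$. This gives $-[P]\in\overline N_E$ and $[E]\in\overline N_{P[1]}$. Also $-[P']\in\overline N_{P[1]}$ for every projective $P'$. Hence $[v]\in N_v$ and $[w]\in\overline N_v$ whenever $v,w$ are compatible, which proves the first assertion.

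If $\theta\in N_E\cap N_F$, then $\Hom(E,\tau F)=0=\Hom(F,\tau E)$. If $\theta\in N_E\cap N_{P[1]}$, then $\Hom(E,\nu P)=0$. In both cases the two vertices are compatible. Any two shifted projectives are compatible. This proves the second assertion.
\end{proof}

\begin{lemma}\label{lemopen}
In case \textup{(M)}, each $N_v$ is open in $V$. In case \textup{(S)}, each $N_E\cap\Omega$ is open in $V$. In both cases, $N_\sigma\cap\Omega\neq\emptyset$ for every non-empty face $\sigma$ of $\Delta^+(\HH)$.
\end{lemma}

\begin{proof}
The subobjects and quotients of an object of finite length have finitely many classes. This settles case (M), where $u_\sigma\in\Omega$.

In case (S), any sheaf $G$ has a finite filtration whose factors are line bundles or simple sheaves. The non-zero subsheaves of a line bundle $G'$ are the twists $G'(-\vec x)$ with $\vec x$ effective. Their classes lie in $\Phi'-\mathbb N\delta$ for a finite set $\Phi'$. By intersecting with the filtration, we see that the classes of the subsheaves of $G$ lie in $\Phi-\mathbb N\delta$ for a finite set $\Phi$. The classes of the quotients then lie in $[G]-\Phi+\mathbb N\delta$. Since $\langle\theta,\delta\rangle>0$ on $\Omega$, finitely many of the inequalities defining $N_E$ imply all the others on $\Omega$. Hence $N_E\cap\Omega$ is open.

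If $\sigma$ contains a sheaf of positive rank, then $u_\sigma\in N_\sigma\cap\Omega$. Otherwise all its vertices have finite length. Then $N_\sigma$ is an open neighborhood of the rank zero class $u_\sigma$, so it meets $\Omega$.
\end{proof}

\subsection{Covering by Bongartz cones}
Put
\[\Omega^+=\{\theta\in\Omega\mid q(\theta)>0\}.\]
We will show that $\Omega^+$ is covered by the cones $N_E$. Irrational points must be treated too, so we need a quantitative statement about rigid summands.

Let $T=A$ in case (M), and let $T$ be any tilting bundle in case (S). The category
\[\mathcal C=\Fac T=\{X\in\HH\mid\Ext^1(T,X)=0\}\]
is closed under extensions and summands. For $X\in\mathcal C$, put $s(X)=\dim_K\Hom(T,X)=\langle T,X\rangle$. Then $X$ is a quotient of $T^{s(X)}$. By Proposition \ref{profacts} (iii), we can choose $\kappa\geq1$ such that $q(X)\leq\kappa$ for all indecomposable $X$ and $s(S)\leq\kappa$ for all simple $S$.

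The use of an object with smallest endomorphism ring in the next lemma comes from Kac's canonical decomposition \cite{kac}.

\begin{lemma}\label{lemestimate}
Let $M\in\mathcal C$ have the smallest $\dim_K\End(M)$ among the objects of $\mathcal C$ with the same class. Write $M=X_1\oplus\dots\oplus X_m$ with each $X_i$ indecomposable, and let $r$ be the number of indices $i$ such that $X_i$ is rigid. Then $\Ext^1(X_i,X_j)=0$ for $i\neq j$, and
\[q(M)\leq2\kappa(r+1)s(M).\]
\end{lemma}

\begin{proof}
If $0\to Y'\to Y\to Y''\to0$ does not split, then $\dim_K\End(Y)<\dim_K\End(Y'\oplus Y'')$. Indeed, the identity of $Y''$ does not lift to $Y$, and the inequality follows from the left exactness of $\Hom$. This proves the first assertion.

Fix $i\neq j$. Choose a non-zero morphism $\alpha\colon T\to X_i$ and an epimorphism $\pi\colon X_j\to S$ with $S$ simple. Consider the linear map
\[\Hom(X_i,X_j)\longrightarrow\Hom(T,X_j)\oplus\Hom(X_i,S),\qquad f\longmapsto(f\alpha,\pi f).\]
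The two summands on the right have dimensions $s(X_j)$ and at most $\kappa s(X_i)$. By Proposition \ref{profacts} (i), a non-zero $f$ is a monomorphism or an epimorphism.
\begin{itemize}
\item If $f$ is a monomorphism, then $f\alpha\neq0$. Also $\Ext^1(X_i,X_i)$ is a quotient of $\Ext^1(X_j,X_i)=0$, so $X_i$ is rigid.
\item If $f$ is an epimorphism, then $\pi f\neq0$. Also $\Ext^1(X_j,X_j)$ is a quotient of $\Ext^1(X_j,X_i)=0$, so $X_j$ is rigid.
\end{itemize}
Put $\epsilon_i=1$ if $X_i$ is rigid, and $\epsilon_i=0$ otherwise. We have shown that $f\mapsto(\epsilon_if\alpha,\epsilon_j\pi f)$ is injective. Hence
\[\dim_K\Hom(X_i,X_j)\leq\epsilon_is(X_j)+\epsilon_j\kappa s(X_i).\]
Since $m\leq s(M)$, we obtain
\[q(M)=\sum_iq(X_i)+\sum_{i\neq j}\dim_K\Hom(X_i,X_j)\leq\kappa s(M)+(1+\kappa)r\,s(M).\qedhere\]
\end{proof}

\begin{proposition}\label{procover}
Every $\theta\in\Omega^+$ belongs to $N_E$ for some exceptional object $E$.
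\end{proposition}

\begin{proof}
We first write $\theta=\sum_ja_j[G_j]$ with finitely many $G_j\in\HH$ and real numbers $a_j\geq0$. In case (M) we use the simple modules. In case (S) we use the simple sheaves and a line bundle of class $[\mathcal O]-b\delta$ with $b\gg0$. This is possible because $\rk\theta>0$ and $\sum_j[S_{i,j}]=\delta$. After replacing $T$ by a sufficiently negative twist in case (S), we may assume that all $G_j$ lie in $\mathcal C$.

For $m\geq1$, put $d_m=\sum_j\lfloor ma_j\rfloor[G_j]$. Choose $M_m\in\mathcal C$ of class $d_m$ as in Lemma \ref{lemestimate}. As $m\to\infty$, we have
\[d_m/m\to\theta,\qquad q(M_m)/m^2\to q(\theta)>0,\qquad s(M_m)/m\to\langle T,\theta\rangle.\]
By the lemma, the number of rigid indecomposable summands of $M_m$ grows at least linearly in $m$. Their direct sum is rigid, so they fall into at most $n$ isomorphism classes. Hence there is $\varepsilon>0$ such that, for all large $m$, some exceptional object $E_m$ occurs in $M_m$ with multiplicity at least $\varepsilon m$.

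It follows that $s(E_m)\leq s(M_m)/(\varepsilon m)$ is bounded. For the indecomposable summands $T_i$ of $T$, the integers $\langle T_i,E_m\rangle$ are non-negative, bounded by $s(E_m)$, and determine $[E_m]$. By Proposition \ref{profacts} (ii), we may pass to a subsequence on which $E_m=E$ is constant.

By Lemma \ref{lemcones} (i), the class of every summand of $M_m$ lies in $\overline N_E$. Thus $d_m/m-\varepsilon[E]\in\overline N_E$. In the limit we get $\theta-\varepsilon[E]\in\overline N_E$. Since $[E]\in N_E$, we conclude that $\theta\in N_E$.
\end{proof}

\subsection{Homotopy types}
We use the nerve theorem in the following form \cite[Corollary 4G.3]{hatcher}: if every non-empty finite intersection of members of an open cover of a paracompact space is contractible, then the space is homotopy equivalent to the nerve of the cover. Contractibility will be checked by the next lemma.

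\begin{lemma}\label{lemflow}
Let $N\subseteq V$ be a non-empty convex set defined by finitely many strict or weak linear inequalities, let $O$ be an open subset of $N$, and let $u\in V$. Suppose that
\begin{itemize}
\item[(a)] $N+su\subseteq N$ and $O+su\subseteq O$ for all $s\geq0$;
\item[(b)] for every $\theta\in N$, there is $s\geq0$ with $\theta+su\in O$.
\end{itemize}
Then $O$ is contractible.
\end{lemma}

\begin{proof}
By (b), $O$ is non-empty. The sets $\{\theta\in N\mid\theta+su\in O\}$ are open in $N$, increase with $s$, and cover $N$. A map from a sphere to $O$ extends to a map from a ball to $N$. By compactness, a translate of this ball by some $su$ lies in $O$. By (a), the sphere stays in $O$ during the translation. So $O$ is weakly contractible. It is an open subset of a polyhedron, and hence contractible.
\end{proof}

\begin{theorem}\label{thmregion}
The following statements hold.
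\begin{itemize}
\item[(i)] $\Delta^+(\HH)$ is homotopy equivalent to $\Omega^+$.
\item[(ii)] In case \textup{(M)}, $\Delta(\HH)$ is homotopy equivalent to $V\setminus Z$, where $Z=\{\theta\in\Omega\mid q(\theta)\leq0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\sigma$ be a non-empty face of $\Delta^+(\HH)$. Let $U$ be the direct sum of its vertices, and put $u=u_\sigma=[U]$. Then $q(u)=\dim_K\End(U)>0$, so
\begin{equation}\label{eqinfty}
q(\theta+su)\to\infty\quad\text{as }s\to\infty,\text{ for every }\theta\in V.
\end{equation}
Now let $\theta\in N_\sigma\cap\Omega$ and $E\in\sigma$. We have $\langle\theta,E\rangle>0$. If $E$ is not projective, then $\langle E,\theta\rangle=-\langle\theta,\tau E\rangle>0$. If $E$ is projective, then $\langle E,\theta\rangle\geq0$ because $\theta\in\Omega$. Thus $(\theta,u)>0$, and
\begin{equation}\label{eqmonotone}
q(\theta+su)\geq q(\theta)\quad\text{for all }\theta\in N_\sigma\cap\Omega\text{ and }s\geq0.
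\end{equation}

(i) By Lemma \ref{lemopen} and Proposition \ref{procover}, the sets $N_E\cap\Omega^+$ form an open cover of $\Omega^+$. For a face $\sigma$, apply Lemma \ref{lemflow} to $N=N_\sigma\cap\Omega$ and $O=N_\sigma\cap\Omega^+$. The set $N$ is non-empty by Lemma \ref{lemopen}, and it is stable under adding $su$ by Lemma \ref{lemcones}. The other hypotheses follow from \eqref{eqinfty} and \eqref{eqmonotone}. So $O$ is contractible. If $\sigma$ is not a face, then $N_\sigma$ is empty. Hence the nerve of the cover is $\Delta^+(\HH)$.

(ii) We first check that the open sets $N_v\setminus Z$ cover $V\setminus Z$. Points of $\Omega\setminus Z=\Omega^+$ are covered by Proposition \ref{procover}. Let $\theta\notin\Omega$, and choose an indecomposable injective module $I=\nu P$ of minimal length with $\langle\theta,I\rangle<0$. For $0\neq Y\subseteq I$, the quotient $I/Y$ is injective and has smaller length. So $\langle\theta,I/Y\rangle\geq0$, and $\langle\theta,Y\rangle<0$. Thus $\theta\in N_{P[1]}$.

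It remains to prove that $N_\sigma\setminus Z$ is contractible for each non-empty face $\sigma$. If $\sigma$ contains some $P[1]$, then $N_\sigma$ is disjoint from $\Omega$. In this case $N_\sigma\setminus Z=N_\sigma$ is non-empty and convex.

Suppose that $\sigma$ is a face of $\Delta^+(\HH)$. We apply Lemma \ref{lemflow} to $N=N_\sigma$ and $O=N_\sigma\setminus Z$. Condition (b) follows from \eqref{eqinfty}. For (a), let $\theta\in N_\sigma$ and $s\geq0$ satisfy $\theta+su\in Z$. We must show that $\theta\in Z$.

Let $I$ be injective, and let $tI$ be its torsion part for the torsion class $\Fac U$. Since $\Fac U\subseteq\Tcal_\theta$, we have $\langle\theta,tI\rangle\geq0$. The module $I/tI$ is injective and $\Hom(U,I/tI)=0$. Hence $\langle u,I/tI\rangle=0$, and
\[\langle\theta,I/tI\rangle=\langle\theta+su,I/tI\rangle\geq0.\]
So $\langle\theta,I\rangle\geq0$ for all $I$, that is, $\theta\in\Omega$. Now \eqref{eqmonotone} gives $q(\theta)\leq q(\theta+su)\leq0$. Thus $\theta\in Z$, as required.
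\end{proof}

\begin{theorem}\label{thmmain}
The following statements hold.
\begin{itemize}
\item[(i)] In case \textup{(M)}, $\Delta(\HH)$ is homotopy equivalent to $S^{n-1}$ if $A$ is representation-finite, and it is contractible otherwise. In particular, the cluster complex of an acyclic cluster algebra of infinite type is contractible.
\item[(ii)] In case \textup{(S)}, $\Delta(\HH)\cong\Delta(\Acal_\XX)$ is contractible if $\XX$ is domestic. It is homotopy equivalent to $S^{n-3}$ if $\XX$ is tubular or wild, and then $n\geq6$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $A$ is representation-finite, then $Z=\{0\}$ and Theorem \ref{thmregion} (ii) gives a sphere. Otherwise $q(d)\leq0$ for some $d\neq0$. By \eqref{eqtitsM}, replacing the coordinates of $d$ by their absolute values does not increase $q$. So $Z\neq\{0\}$.

The homeomorphism $V\to\RR^n$ given by $y_i=d_i|d_i|$ carries $Z$ onto
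\[Z'=\Big\{y\in\RR_{\geq0}^n\ \Big|\ \sum_if_iy_i\leq\sum_{i\neq j}m_{ij}\sqrt{y_iy_j}\Big\}.\]
The functions $\sqrt{y_iy_j}$ are concave and homogeneous of degree one. Hence $Z'$ is a convex cone. Choose $0\neq z\in Z'$, so that $-z\notin Z'$. If $(1-s)y-sz\in Z'$ with $0\leq s<1$, then $y\in Z'$. Thus $\RR^n\setminus Z'$ is star-shaped with respect to $-z$, and so it is contractible. The last assertion follows from Theorem \ref{thmcat}.

(ii) The cone $\Omega^+$ is homotopy equivalent to its slice $r=1$. By \eqref{eqtitsS}, an affine change of coordinates identifies this slice with
\[\{(c,z)\in\RR\times\RR^{n-2}\mid\|z\|^2>-\chi/2\}.\]
This set is contractible if $\chi>0$, and homotopy equivalent to $S^{n-3}$ if $\chi\leq0$. Now apply Theorem \ref{thmregion} (i). If $\chi\leq0$, then $\sum_i(p_i-1)\geq2\sum_i(1-1/p_i)\geq4$, so $n\geq6$.
\end{proof}

\begin{example}
For the weight type $(2,2,2,2)$ we get $S^3$. This agrees with the result of \cite{fst} for the sphere with four punctures. For the types $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$ we get $S^5$, $S^6$ and $S^7$, respectively. The last two are the cluster types of the Grassmannians $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)$; see \cite{bg}.
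\end{example}

\begin{remark}
The cluster complex of a surface is contractible or homotopy equivalent to a sphere \cite{fst}. By Theorem \ref{thmmain} and the classification in \cite{fest}, the same alternative holds for every connected quiver of finite mutation type, except possibly for the classes of $X_6$ and $X_7$. Our argument does not apply to these two classes, nor to arbitrary cluster algebras.
\end{remark}

\section{Applications}

\subsection{Application to exchange graphs}
Let $\mathcal P$ be the poset of all faces of $\Delta(\Acal)$, including the empty face. Let $\mathcal P_{\mathrm{fin}}$ be the subposet of the faces with finite link. The link of such a face is a cluster complex of finite type, cf.\ \cite[Theorem 5.4]{cgy}, so it is dual to a generalized associahedron \cite{cfz}. The order complex $|\mathcal P_{\mathrm{fin}}|$ is the barycentric subdivision of the cell complex obtained by filling in all these associahedra in $\Gamma(\Acal)$.

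\begin{theorem}\label{thmpolygon}
Let $\Acal$ be an acyclic skew-symmetrizable cluster algebra, or a cluster algebra of canonical type. Then $\Gamma^{(2)}(\Acal)$ is simply connected. Equivalently, the fundamental group of the exchange graph is normally generated by its squares, pentagons, hexagons and octagons. If $\Acal$ is acyclic, then moreover $|\mathcal P_{\mathrm{fin}}|$ is contractible.
\end{theorem}

\begin{proof}
Let $\sigma$ be a face and put $m=n-|\sigma|$. By Theorem \ref{thmcat}, Proposition \ref{prolink} and induction, the link of $\sigma$ is either $\Delta(\modu A')$ or a join $\Delta(\coh\XX')*\Delta(\modu A')$, of total rank $m$. Only the first form occurs if $\Acal$ is acyclic. Theorem \ref{thmmain} now gives the following.
\begin{itemize}
\item[(a)] If $m\geq3$, then the link is simply connected. Here we use that $\Delta(\coh\XX')$ is always simply connected, and hence so is its join with any complex.
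\item[(b)] If $m=2$, then the link is a connected graph in which every vertex has two neighbors. So it is a line or a cycle. In the second case the clusters containing $\sigma$ form a polygon, and all polygons arise in this way.
\item[(c)] If $\Acal$ is acyclic and the link is infinite, then it is contractible.
\end{itemize}

We finish with a standard local-to-global argument. The complex $|\mathcal P|$ is a cone with apex the empty face, so it is contractible. We delete elements of $\mathcal P$ in order of increasing cardinality, removing those of the same cardinality simultaneously. In each of the two procedures below, every deleted face $\sigma$ is minimal in the current poset, and all larger faces are still present. The order complex of these larger faces is the barycentric subdivision of the link of $\sigma$. So the complex before a deletion is obtained from the complex after it by attaching one cone over each of the corresponding links.

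First delete all faces with $m\geq3$. By (a) and van Kampen's theorem, this changes neither the set of components nor the fundamental group. Then delete the faces with $m=2$ whose links are lines. This does not change the homotopy type. By (b), what remains is the barycentric subdivision of $\Gamma^{(2)}(\Acal)$. Hence $\Gamma^{(2)}(\Acal)$ is simply connected.

If $\Acal$ is acyclic, delete instead all faces with infinite link. These form a lower set in $\mathcal P$. By (c), the homotopy type never changes, and what remains is $|\mathcal P_{\mathrm{fin}}|$.
\end{proof}

We now turn to dilogarithm identities. Fix any initial seed of a skew-symmetric cluster algebra. Suppose that an element $\EE(\alpha)$ of some group is given for each positive $c$-vector $\alpha$. To a mutation performed at a $c$-vector $\pm\alpha$ we assign $\EE(\alpha)^{\pm1}$. To a path $w$ in the exchange graph we assign the ordered product $\EE(w)$ of these elements. The main example is the quantum dilogarithm; see \cite{keller}.

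\begin{corollary}\label{cordilog}
Let $\Acal$ be skew-symmetric, and either acyclic or of canonical type. For every closed path $w$, the identity $\EE(w)=1$ is a formal consequence of the relations
\begin{align*}
\EE(\alpha)\EE(\beta)&=\EE(\beta)\EE(\alpha)&&\text{if }b_{ji}=0,\\
\EE(\alpha)\EE(\beta)&=\EE(\beta)\EE(\alpha+\beta)\EE(\alpha)&&\text{if }b_{ji}=1,
\end{align*}
where $\alpha=\mathbf c_i$ and $\beta=\mathbf c_j$ run over the pairs of positive $c$-vectors of a common seed with exchange matrix $(b_{ij})$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmpolygon}, it suffices to treat a polygon. It consists of the clusters containing a face $\sigma$ of size $n-2$. By Theorem \ref{thmcgy}, we may base it at the Bongartz completion of $\sigma$. There the two remaining $c$-vectors $\alpha=\mathbf c_i$ and $\beta=\mathbf c_j$ are positive, and we may assume that $b_{ji}\in\{0,1\}$.

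A mutation at a positive $\mathbf c_k$ replaces $\mathbf c_k$ by $-\mathbf c_k$, and $\mathbf c_l$ by $\mathbf c_l+\max(b_{kl},0)\mathbf c_k$ for $l\neq k$. So the side of the polygon starting in direction $i$ mutates at $\alpha,\beta$. The other side mutates at $\beta,\alpha$ if $b_{ji}=0$, and at $\beta,\alpha+\beta,\alpha$ if $b_{ji}=1$. These are the stated relations.
\end{proof}

For the quantum dilogarithm, these relations are commutation relations and instances of the pentagon identity. In particular, the identity attached to any two reddening sequences follows from them. This extends the affine case recorded in \cite[Section 3.1]{keller}.

\subsection{Application to tilting modules}
Let $A$ be as in (M). Call a subset $J\subseteq\{1,\dots,n\}$ \emph{Dynkin} if $q$ is positive definite on the span of the $e_i$ with $i\in J$. The Dynkin subsets form a finite simplicial complex $\mathcal N(A)$. It is the nerve of the Weyl group of $A$, whose faces correspond to the finite standard parabolic subgroups.

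\begin{theorem}\label{thmtilting}
The complex $\Delta^+(\modu A)$ of tilting modules is homotopy equivalent to $\mathcal N(A)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thmregion} (i), it suffices to find a second good cover of $\Omega^+$. For non-empty $J\subseteq\{1,\dots,n\}$, put
\[C_J=\{d\in\Omega\mid(d,e_i)>0\text{ for all }i\in J\}.\]
Since $2q(d)=\sum_id_i(d,e_i)$, the sets $C_{\{i\}}\cap\Omega^+$ form an open cover of $\Omega^+$.

By Vinberg's criterion \cite[Theorem 4.3]{kacbook}, $J$ is Dynkin if and only if $C_J$ contains a vector supported on $J$. Let $d\in C_J$, and let $d'$ be obtained from $d$ by setting the coordinates outside $J$ to zero. By \eqref{eqtitsM}, we have $(d',e_i)\geq(d,e_i)>0$ for $i\in J$. Thus $C_J$ is empty unless $J$ is Dynkin.

If $J$ is Dynkin, choose $u\in C_J$ supported on $J$. Then $q(u)>0$, and $(d,u)>0$ for all $d\in C_J$. By Lemma \ref{lemflow}, $C_J\cap\Omega^+$ is contractible. Hence the nerve of this cover is $\mathcal N(A)$.
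\end{proof}

\begin{corollary}
Every finite simplicial complex is homotopy equivalent to the complex of tilting modules over the path algebra of some acyclic quiver.
\end{corollary}

\begin{proof}
After barycentric subdivision, we may assume that the given complex is flag. Number its vertices. Draw two arrows $i\to j$ for each pair $i<j$ which is not an edge, and no other arrows. The Dynkin subsets of this quiver are exactly the faces of the complex. Now apply Theorem \ref{thmtilting}.
\end{proof}

\end{document}
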